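\documentclass[11pt]{amsart}
\usepackage{enumerate}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{hyperref}

\newcommand\abs[1]{\lvert #1\rvert}
\newtheorem{THM}{Theorem}[section]
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{CLAIM}{Claim}
\theoremstyle{remark}
\newtheorem{MRULE}{Marking Rule}
\newenvironment{proofofclaim}{\noindent\textsc{Proof of the Claim:}}{\hfill$\Diamond$\medskip}
\newcommand{\NO}{\textsc{No}}
\newcommand\pvd{\textsc{Permutation Vertex Deletion}}
\newcommand\ext{\operatorname{ext}}
\newcommand\rep{\operatorname{rep}}
\newcommand\cut{\operatorname{cut}}
\newcommand\Oh{\mathcal{O}}

\begin{document}
\title{A polynomial kernel for permutation vertex deletion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
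A graph is a \emph{permutation graph} if its vertices can be placed in the plane so that two of them are adjacent exactly when the segment between them has negative slope. In \pvd, the task is to decide whether a given graph becomes a permutation graph after at most $k$ of its vertices are removed. Heggernes, van 't Hof, Jansen, Kratsch, and Villanger (2013) asked for the parameterized complexity of this problem, and a polynomial kernel was later found for the narrower target class of bipartite permutation graphs. We prove that \pvd\ itself has a deterministic polynomial kernel. The proof builds on the good modulators that Kim and Kwon used for \textsc{Distance-Hereditary Vertex Deletion}. We compute an approximate solution with $\Oh(k^5)$ vertices and enlarge it until any few of its vertices that survive a solution can be drawn together with the rest of the graph. These drawings reduce the problem to $k^{\Oh(1)}$ cut conditions in one planar point set, which we sparsify simultaneously.
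\end{abstract}
\maketitle

\section{Introduction}

In a vertex deletion problem, one has to remove few vertices from a graph so that what remains belongs to a prescribed class. Lewis and Yannakakis~\cite{LY} showed that this is NP-hard for every hereditary class that contains infinitely many graphs and excludes infinitely many. One therefore looks for approximation algorithms, parameterized algorithms, and preprocessing with provable guarantees.

Classes of perfect graphs are natural targets, because many hard problems become easy on them. Deletion to perfect graphs and to weakly chordal graphs is W[2]-hard~\cite{HHJKV}. In contrast, polynomial kernels exist for deletion to proper interval graphs~\cite{FSV}, chordal graphs~\cite{JP}, distance-hereditary graphs~\cite{KK}, and interval graphs~\cite{ALMSZ}. Recently, Tsur~\cite{Tsur} showed how to carry several such kernels over to subclasses defined by finitely many additional obstructions.

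Permutation graphs are missing from this list. They are the comparability graphs of the partial orders of dimension at most two~\cite{DM}; see also~\cite[Chapter 7]{Golumbic}. They have unbounded rank-width, and they are not chordal. Their minimal forbidden induced subgraphs form several infinite families, some of which depend on a parity, and each of which occurs together with its complement. We call a vertex set $S$ of a graph $G$ a \emph{modulator} if $G-S$ is a permutation graph, and study the following problem.

\medskip\noindent
\fbox{\parbox{0.97\textwidth}{
\pvd\\
\textbf{Input:} A graph $G$ and an integer $k$\\
\textbf{Parameter:} $k$\\
\textbf{Question:} Is there a modulator of $G$ with at most $k$ vertices?}}
\medskip

Heggernes et al.~\cite{HHJKV} raised the parameterized complexity of this problem as an open question. Bo\.zyk, Derbisz, Krawczyk, Novotn\'a, and Okrasa~\cite{BDKNO} approached it through the subclass of bipartite permutation graphs, for which they gave a $9^kn^{\Oh(1)}$-time algorithm and a $9$-approximation. Derbisz et al.~\cite{DKMSSV} then found a polynomial kernel for that subclass. To our knowledge, no polynomial kernel was known for permutation graphs in general. Here a \emph{polynomial kernel} is an algorithm that turns $(G,k)$, in polynomial time, into an instance of the same problem that has the same answer and size $k^{\Oh(1)}$.

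\subsection*{Our Contribution}

We settle the kernelization question.

\begin{THM}\label{thm:main}
\pvd\ has a deterministic polynomial kernel.
\end{THM}

Our starting point is the key idea of Kim and Kwon~\cite{KK}. They enlarge an approximate solution to a \emph{good} modulator, any one vertex of which can be put back without creating an obstruction. Each modulator vertex then has a location in the split decomposition of the remaining graph, and the parts away from these locations can be reduced. We follow this plan with point sets in place of split decompositions. We need to put back a constant number of vertices at once. This form of a good modulator is the redundant solution of Agrawal et al.~\cite{ALMSZ}; related notions appear in~\cite{BMN,JP}.

In Section~\ref{sec:approx} we find a modulator of size $\Oh(k^5)$ by rounding a linear program, and in Section~\ref{sec:good} we enlarge it to a good modulator $X$. This gives $k^{\Oh(1)}$ drawings, each showing $G-X$ together with a few vertices of $X$. The drawings need not agree with one another. In Section~\ref{sec:marking} we use them to mark $k^{\Oh(1)}$ vertices. Section~\ref{sec:test} shows that whether a set is a solution depends only on the marked vertices it contains and on the connections between marked vertices that it destroys. The parities of long obstructions are recorded there by linear equations. In Section~\ref{sec:cuts} we express all these connections in a single drawing of $G-X$, and find $k^{\Oh(1)}$ vertices that suffice to destroy them at minimum cost. Section~\ref{sec:total} assembles the kernel and extends it to subclasses, and Section~\ref{sec:conclusion} lists some questions.

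\section{Preliminaries}\label{sec:prelim}

Graphs are finite and simple. The complement of $G$ is $\overline G$, and $N[L]$ is the closed neighborhood of a vertex or vertex set $L$. Two disjoint sets are \emph{complete} to each other if all edges between them are present, and \emph{anti-complete} if none is. We often identify a path with its vertex set, and $Q[u,v]$ is the subpath of $Q$ from $u$ to $v$. For an instance $(G,k)$, a \emph{solution} is a modulator of size at most $k$. We assume $k\ge1$ and put $n:=\abs{V(G)}$.

\subsection{Diagrams}

Consider points in the plane, no two on a horizontal or vertical line. Write $u\prec v$ if $u$ is to the left of and below $v$, and $u\to v$ if $u$ is to the left of and above $v$. Both relations are transitive. A \emph{diagram} of a graph places its vertices so that $u$ and $v$ are adjacent if and only if $u\to v$ or $v\to u$. The \emph{permutation graphs} are the graphs that have a diagram. They can be recognized, and a diagram can be found, in polynomial time~\cite{Golumbic}.

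A half-turn of a diagram reverses both $\prec$ and $\to$. The reflection in the diagonal preserves $\prec$ and reverses $\to$. Both yield diagrams of the same graph. The \emph{mirror image} in a vertical line is a diagram of the complement. Replacing a vertex by pairwise non-adjacent copies also preserves the class.

A point $v$ is \emph{between} $g$ and $g'$ if $g\prec v\prec g'$ or $g'\prec v\prec g$. A \emph{box} is a product of two open intervals, possibly unbounded. A box that contains two points contains all points between them.

\begin{LEM}\label{lem:diagram}
The following hold in every diagram.
\begin{enumerate}[(1)]
\item If $L$ is connected and $y\notin N[L]$, then $y\prec v$ for all $v\in L$, or $v\prec y$ for all $v\in L$.
\item If $uvw$ is an induced path, then $u\to v$ if and only if $w\to v$. Thus $\to$ alternates along induced paths.
\item If $v_0\cdots v_h$ is an induced path and $v_0\prec v_h$, then $v_i\prec v_j$ whenever $j\ge i+2$.
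\item A common neighbor of $g$ and $g'$ is adjacent to every vertex between them.
\item Let $uvw$ be an induced path with $u\prec w$ and $u\to v$. If $u\to v'$ and $v'$ is to the right of $v$, then $v'$ is adjacent to $w$.
\end{enumerate}
\end{LEM}
\begin{proof}
Transitivity gives (1) and (2). For (3), statement (1) first gives $v_0\prec v_j$ for all $j\ge2$; now apply (1) to $v_j$ and $\{v_0,\dots,v_{j-2}\}$. For (4), let $g\prec v\prec g'$ and let $z$ be a common neighbor. By (2) and symmetry, $z\to g$ and $z\to g'$. So $z$ is to the left of $g$ and above $g'$, and $z\to v$. In (5), we have $w\to v$ by (2). Hence $v'$ is to the right of $w$. It is below $u$ and therefore below $w$.
\end{proof}

\subsection{Forcing and obstructions}

An \emph{arc} is an ordered pair of adjacent vertices. If $b$ and $c$ are distinct non-adjacent neighbors of $a$, then passing from $(a,b)$ to $(a,c)$, or from $(b,a)$ to $(c,a)$, is a \emph{step} that \emph{enters} $c$. Two edges are \emph{linked} if a sequence of steps leads from an arc of one to an arc of the other. By Lemma~\ref{lem:diagram}(2), two edges linked in a graph $F$ have the same relative orientation in all diagrams of all graphs that contain $F$ as an induced subgraph.

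A \emph{reversal} is a sequence of steps from an arc $(a,b)$ to $(b,a)$ that repeats no arc. It enters every vertex occurring in it. The next statement combines Theorems 5.1 and 7.1 of~\cite{Golumbic}.

\begin{THM}\label{thm:reversal}
A graph is a permutation graph if and only if neither it nor its complement has a reversal.
\end{THM}

A \emph{canopy} consists of an induced path $p_0p_1\cdots p_{r+1}$ with $r\ge3$, called its \emph{spine}, and \emph{centers} $z_1,z_2$ that are complete to $\{p_1,\dots,p_r\}$. Either $z_1=z_2$ and this vertex is adjacent to neither end of the spine, or $z_1$ is adjacent to $p_{r+1}$ but not to $p_0$, and $z_2$ is adjacent to $p_0$ but not to $p_{r+1}$. Distinct centers may or may not be adjacent. A \emph{long obstruction} is one of the following graphs:
\begin{itemize}
\item a \emph{hole}, by which we mean a chordless cycle of length at least $6$;
\item a \emph{tipped canopy}, which is a canopy with one more vertex, the \emph{tip}, whose neighbors are exactly the centers;
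\item a \emph{twisted canopy}, which is a canopy in which $r$ is odd if the centers are distinct and adjacent, and $r$ is even otherwise.
\end{itemize}
Up to complementation, these graphs cover all large members of Gallai's list of minimal non-comparability graphs. We use the list only in the following form.

\begin{THM}[Gallai~\cite{Gallai}]\label{thm:gallai}
Let $H$ be a graph on more than eight vertices that is not a permutation graph, although all its proper induced subgraphs are. Then $H$ or $\overline H$ is a long obstruction.
\end{THM}

An \emph{asteroidal triple} is a set of three pairwise non-adjacent vertices, any two of which are joined by a path avoiding the closed neighborhood of the third. By Lemma~\ref{lem:diagram}(1), a permutation graph has no asteroidal triple.

\begin{LEM}\label{lem:long}
Every long obstruction, or its complement, has a reversal that enters each vertex at most seven times. Moreover, for a twisted canopy, no diagram of the subgraph on $\{p_0,p_1,p_r,p_{r+1},z_1,z_2\}$ orients $p_0p_1$ and $p_rp_{r+1}$ in agreement with an alternating orientation of the spine.
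\end{LEM}
\begin{proof}
Any three pairwise non-adjacent vertices of a hole form an asteroidal triple, and so do $p_0$, $p_{r+1}$, and the tip of a tipped canopy. For such a triple $u,v,w$, following the three paths gives steps in the complement from $(u,v)$ to $(u,w)$, then to $(v,w)$, and then to $(v,u)$. Each vertex is entered at most three times.

In a canopy whose centers are equal or non-adjacent, we have the sequence
\[(p_0,p_1),\ (z_1,p_1),\ (z_1,p_r),\ (z_2,p_r),\ (p_{r+1},p_r),\]
with one term omitted if $z_1=z_2$. If the centers are adjacent, we have
\[(p_0,p_1),\ (z_1,p_1),\ (z_1,p_{r+1}),\ (z_1,z_2),\ (p_0,z_2),\ (p_r,z_2),\ (p_r,p_{r+1}).\]
Along the spine, $(p_0,p_1)$ leads to $(p_{r+1},p_r)$ if $r$ is odd, and to $(p_r,p_{r+1})$ if $r$ is even. In a twisted canopy the two outcomes differ, which proves the second assertion. Following the displayed sequence and returning along the spine proves the first.
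\end{proof}

\subsection{Rerouting an obstruction}

An \emph{inner path} of a long obstruction is an induced path of the hole, or a subpath of $p_1\cdots p_r$. The next lemma is used both in the approximation and in the kernel.

\begin{LEM}\label{lem:reroute}
Let $H$ be an induced long obstruction in a graph $J$, and let $W=w_0\cdots w_h$ be an inner path of $H$ with $h\ge8$. Let $L$ be a vertex set disjoint from $N[w_2]\cup N[w_{h-2}]$ such that $L\cup\{w_4,\dots,w_{h-4}\}$ is connected. Suppose that $J[W\cup L\cup\{y\}]$ is a permutation graph for every $y\in V(H)$. Then replacing $W$ by any induced path $W'$ from $w_0$ to $w_h$ in $J[W\cup L]$ gives an induced long obstruction of the same kind.
\end{LEM}
\begin{proof}
Take $y\in V(H)\setminus W$ and a diagram of $J[W\cup L\cup\{y\}]$ with $w_0\prec w_h$. By Lemma~\ref{lem:diagram}(3) and (1), every $v\in L$ satisfies
\[w_0\prec w_2\prec v\prec w_{h-2}\prec w_h.\]
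Thus $W'$ begins with $w_0w_1$ and ends with $w_{h-1}w_h$, and it has at least five vertices. Since $\to$ alternates along both $W$ and $W'$, their lengths have the same parity.

If $y$ is a center, then it is complete to $L$ by Lemma~\ref{lem:diagram}(4). Otherwise $y$ has no neighbor in $\{w_1,\dots,w_{h-1}\}$. Then $y\prec w_2$ or $w_{h-2}\prec y$, and so $y\notin N[L]$. Hence every vertex of $H-W$ has the required adjacency to $W'$.
\end{proof}

\section{Approximation algorithm}\label{sec:approx}

The kernel needs an initial modulator of polynomial size, which the following theorem supplies.

\begin{THM}\label{thm:approx}
There is a function $\alpha(k)=\Oh(k^5)$ such that, in polynomial time, one can either find a modulator of $G$ of size at most $\alpha(k)$ or correctly conclude that $(G,k)$ is a \NO-instance.
\end{THM}

\subsection{LP relaxation and preprocessing}

For vertex weights $x$, let $x(U)$ be the total weight of a set $U$.

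\begin{LEM}\label{lem:lp}
In polynomial time, one can either conclude that $(G,k)$ is a \NO-instance, or find non-negative rational weights $x$ with $x(V(G))\le56k$ such that every set of weight less than $1$ induces a permutation graph.
\end{LEM}
\begin{proof}
Minimize the total weight subject to the following constraints: for each reversal of $G$ or $\overline G$, the entered vertices, counted with multiplicity, have weight at least $1$. A shortest path computation on the arcs is a separation oracle, so the program is solvable in polynomial time. The indicator vector of a modulator is feasible by Theorem~\ref{thm:reversal}. We may therefore reject if the optimum exceeds $k$.

A reversal in a graph on at most eight vertices has at most $56$ steps. Together with Theorem~\ref{thm:gallai} and Lemma~\ref{lem:long}, this shows that each minimal non-permutation induced subgraph has weight at least $1/56$. Multiply the optimal solution by $56$.
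\end{proof}

Put $\delta:=1/20$ and $\varepsilon:=\delta/15$. We first delete the $\Oh(k)$ vertices of weight at least $\varepsilon$. The weights stay fixed from now on.

\subsection{Cutting one obstruction}

We measure progress by the weight of the tuples that have been separated, in the spirit of Gupta's rounding for directed multicut~\cite{Gupta}. A tuple $(u_1,u_2,u_3,u_4)$ is \emph{live} in a graph $J$ if $J$ has an induced path from $u_1$ to $u_4$, of weight at most $7\delta$, that contains $u_2$ and $u_3$ at distance at least two from both ends. Let $\mu(J)$ be the sum of $x(u_1)x(u_2)x(u_3)x(u_4)$ over all live tuples. Deleting vertices creates no live tuple.

\begin{LEM}\label{lem:round}
Let $G'$ be an induced subgraph of $G$ in which every weight is less than $\varepsilon$. If $G'$ is not a permutation graph, then one can find in polynomial time a set $K$ of $\Oh(k)$ vertices whose deletion decreases $\mu(G')+\mu(\overline{G'})$ by at least $\delta^4$.
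\end{LEM}
\begin{proof}
Find a minimal non-permutation induced subgraph of $G'$. Its weight is at least $1$, so it has more than eight vertices. It gives an induced long obstruction $H$ in some $J\in\{G',\overline{G'}\}$.

As $H$ has an inner path of weight at least $1-5\varepsilon$, it has an inner path $W=w_0\cdots w_h$ that consists, in this order, of
\[\text{four vertices},\ I_1,\ \text{one vertex},\ I_2,\ I,\ I_3,\ \text{one vertex},\ I_4,\ \text{four vertices},\]
where $\delta\le x(I_j)\le\delta+\varepsilon$ for each $j$ and $2\delta\le x(I)\le2\delta+\varepsilon$. Thus $x(W)\le7\delta$. Put $U:=V(J)\setminus(N[w_2]\cup N[w_{h-2}])$.

Suppose that $J[U]$ has a path $L$ from $I_2$ to $I_3$ of weight less than $\delta$. Each set $W\cup L\cup\{y\}$ has weight less than $1$. Apply Lemma~\ref{lem:reroute} with a shortest path $W'$ from $w_0$ to $w_h$ in $J[(W\setminus I)\cup L]$. We get a long obstruction that is lighter than $H$ by at least $\delta$, and we start again with it. This happens $\Oh(k)$ times.

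We may thus assume that all paths from $I_2$ to $I_3$ in $J[U]$ have weight at least $\delta$. At most $56k/\delta$ of them are pairwise disjoint. By Menger's theorem, we can find a set $K$ of at most this size that meets them all.

Every tuple $(u_1,u_2,u_3,u_4)\in I_1\times I_2\times I_3\times I_4$ is live in $J$. Suppose that one of them is live in $J-K$, with a path $R$. Since $x(W\cup R)\le14\delta<1$, the graph $J[W\cup R]$ has a diagram, and we may assume $w_2\prec u_1\prec u_4\prec w_{h-2}$. By Lemma~\ref{lem:diagram}(3), all vertices of $R[u_2,u_3]$ are between $u_1$ and $u_4$, and hence belong to $U$. This contradicts the choice of $K$. So $\mu(J)$ decreases by at least $\delta^4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:approx}]
After the preprocessing, apply Lemma~\ref{lem:round} until a permutation graph remains. Initially $\mu(G')+\mu(\overline{G'})\le2(56k)^4$. Hence there are $\Oh(k^4)$ rounds, each deleting $\Oh(k)$ vertices.
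\end{proof}

\section{Good Modulator}\label{sec:good}

Let $X$ be a modulator and $P:=V(G)\setminus X$. A \emph{chart} is a set $A\subseteq X$ with $\abs A\le40$ such that $G[P\cup A]$ is a permutation graph. A set $S\subseteq V(G)$ is \emph{admissible} if $\abs S\le k$ and every subset of $X\setminus S$ with at most $40$ vertices is a chart. We call $X$ \emph{good} if every solution is admissible. Note that a superset of a good modulator is good.

\begin{THM}\label{thm:good}
In polynomial time, one can either find a good modulator of size $k^{\Oh(1)}$ or correctly conclude that $(G,k)$ is a \NO-instance.
\end{THM}
\begin{proof}
Apply Theorem~\ref{thm:approx}, and suppose that it returns a modulator $X_0$. For each $A\subseteq X_0$ with $\abs A\le40$, take $G-(X_0\setminus A)$ and replace every vertex of $A$ by $\alpha(k)+1$ pairwise non-adjacent copies. Apply Theorem~\ref{thm:approx} to this graph.

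If the answer is \NO, then every solution of $(G,k)$ meets $A$, because a solution avoiding $A$ would give one for the new graph. In this case put $Y_A:=\emptyset$. Otherwise the returned modulator misses a copy of each vertex of $A$. Its intersection $Y_A$ with $V(G)\setminus X_0$ is then a modulator of $G-(X_0\setminus A)$.

Let $X:=X_0\cup\bigcup_AY_A$. Consider a solution $S$ and a set $A\subseteq X\setminus S$ with $\abs A\le40$. The second case applied to $A_0:=A\cap X_0$, and $G[P\cup A]$ is an induced subgraph of $G-(X_0\setminus A_0)$ that may meet $Y_{A_0}$ only in $A\setminus X_0$. So this construction handles the sets $A\subseteq X_0$. To handle all sets, we repeat it.

Write $X_1$ for the set just constructed from $X_0$, and construct $X_{i+1}$ from $X_i$ in the same way for $i=1,\dots,40$. For every solution $S$ and every $i\le40$, we then have:
\begin{equation}\label{eq:layer}
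\text{if $A_0\subseteq X_i\setminus S$ and $\abs{A_0}\le40$, then $G-(X_{i+1}\setminus A_0)$ is a permutation graph.}
\end{equation}
We return $X_{41}$, which has size $k^{\Oh(1)}$. Let $A\subseteq X_{41}\setminus S$ with $\abs A\le40$. One of the $41$ disjoint layers $X_{i+1}\setminus X_i$ misses $A$. For this $i$, the graph $G-(X_{41}\setminus A)$ is an induced subgraph of $G-(X_{i+1}\setminus(A\cap X_i))$. By \eqref{eq:layer}, it is a permutation graph.
\end{proof}

We fix a good modulator $X$ of size $k^{\Oh(1)}$ and put $P:=V(G)\setminus X$. From now on, $J$ stands for $G$ or $\overline G$, and neighborhoods are taken in $J$. For a chart $A$, let $J_A:=J[P\cup A]$. We fix one diagram of $G_A$ and use its mirror image for $\overline G_A$. If $S$ is admissible, then any set that avoids $S$ and has at most $40$ vertices in $X$ appears in the diagram of a chart disjoint from $S$.

\section{Marking Rules}\label{sec:marking}

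We mark two kinds of vertices: extreme points of boxes, and substitutes for tips.

Let $X\subseteq Y\subseteq V(G)$. A \emph{$Y$-box} of $J_A$ is a box in its diagram each of whose sides lies on a horizontal or vertical line through a vertex of $Y\cap(P\cup A)$. Let $\ext(Y)$ consist of $Y$ and, for every $Y$-box of every $J_A$, the $k+1$ leftmost, rightmost, lowest, and highest vertices of $P$ in the box (all of them if there are fewer). The size of $\ext(Y)$ is polynomial in $\abs Y+k$. We write $\ext^i$ for the $i$-fold iteration.

\begin{OBS}\label{obs:ext}
Let $\abs S\le k$ and let $B$ be a $Y$-box of $J_A$. In each of the four directions, the extreme vertex of $(B\cap P)\setminus S$ and the extreme vertex of $(B\cap(P\cup A))\setminus S$ belong to $\ext(Y)$, if they exist.
\end{OBS}

\begin{MRULE}\label{rule:ext}
Mark all vertices of $\ext^2(X)$.
\end{MRULE}

A tip must avoid the neighborhood of an entire spine, and the spine need not fit into one chart. We handle this by linear algebra. Algebraic marking plays a similar role in the kernel for interval graphs~\cite{ALMSZ}, and the use of low-degree polynomials follows Jansen and Pieterse~\cite{JPi}.

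\begin{LEM}\label{lem:tip}
Given $J$ and $B\subseteq P$, one can compute in polynomial time a set $\rep_J(B)\subseteq B$ of size $k^{\Oh(1)}$ with the following property. Let $S$ be admissible, and let $Q$ be an induced path of $J-S$ whose vertices in $X$ are $y_1,\dots,y_m$ in order, where $m\ge7$. If $N[s]$ misses $Q$ for some $s\in B\setminus S$, then $N[s']$ misses $Q[y_3,y_{m-2}]$ for some $s'\in\rep_J(B)\setminus S$.
\end{LEM}
\begin{proof}
For $v\in P$ and $\tau\in X^6$, put $\beta(v,\tau):=0$ if the first and last entries of $\tau$ lie in one component of $J[P\cup\tau]-N[v]$, and $\beta(v,\tau):=1$ otherwise. For $\sigma\in X^7$, let $\sigma^-$ and $\sigma^+$ consist of its first six and last six entries. With a variable $\xi_\tau$ for each $\tau\in X^6\cup X^7$, define
\[\ell_v:=\sum_{\tau\in X^6}\beta(v,\tau)\,\xi_\tau+\sum_{\sigma\in X^7}\abs{\beta(v,\sigma^-)-\beta(v,\sigma^+)}\,\xi_\sigma,
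\qquad f_v:=\prod_{j=1}^{37}(\ell_v-j).\]
The polynomials $f_v$ lie in a rational vector space of dimension $k^{\Oh(1)}$. In each of $k+1$ rounds, select among the vertices of $B$ not yet selected a set whose polynomials form a basis for the span of the polynomials of those vertices. Let $\rep_J(B)$ be the union of the selected sets.

Fix $S$ and $Q$. Let $\tau_i:=(y_i,\dots,y_{i+5})$ and $\beta_i(v):=\beta(v,\tau_i)$ for $1\le i\le m-5$. We have:
\begin{enumerate}[(i)]
\item if $N[v]$ misses $Q[y_i,y_{i+5}]$, then $\beta_i(v)=0$;
\item if $\beta_i(v)=0$, then $N[v]$ misses $Q[y_{i+2},y_{i+3}]$.
\end{enumerate}
The first is immediate. For the second, use the diagram of the chart $\{y_i,\dots,y_{i+5}\}$. By Lemma~\ref{lem:diagram}(1), $v$ precedes both $y_i$ and $y_{i+5}$ in $\prec$, or follows both. By Lemma~\ref{lem:diagram}(3), $Q[y_{i+2},y_{i+3}]$ lies between them.

Let $\chi$ assign $1$ to the variables of $\tau_1$ and of the tuples $(y_i,\dots,y_{i+6})$, and $0$ to all others. Then
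\[\ell_v(\chi)=\beta_1(v)+\abs{\{i:\beta_i(v)\ne\beta_{i+1}(v)\}}.\]

\begin{CLAIM}
$\ell_v(\chi)\le37$ for every $v\in P\setminus S$.
\end{CLAIM}
\begin{proofofclaim}
Call an edge of $Q$ a \emph{transition} if exactly one of its ends is in $N[v]$. If $v\in Q$, there are at most two transitions. If $v\notin Q$ and there are at least seven, then the first, fourth, and seventh are pairwise anti-complete. With $v$ they induce a claw with every edge subdivided once. This graph has seven vertices and an asteroidal triple, contrary to the admissibility of $S$. So there are at most six transitions. If $\beta_i(v)\ne\beta_{i+1}(v)$, then $Q[y_i,y_{i+6}]$ contains a transition by (i) and (ii). Every edge lies in at most six of these subpaths.
\end{proofofclaim}

For $v\in P\setminus S$, it follows that $f_v(\chi)\ne0$ if and only if all $\beta_i(v)$ are zero. In particular $f_s(\chi)\ne0$ by (i). If $s$ was selected, take $s'=s$. Otherwise $f_s$ is spanned by each of the $k+1$ selected sets. One of them misses $S$, and it contains a vertex $s'$ with $f_{s'}(\chi)\ne0$. Now (ii) completes the proof.
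\end{proof}

\begin{MRULE}\label{rule:tip}
For every $\ext(X)$-box $B$ of every $J_A$, mark $\rep_J(B\cap P)$.
\end{MRULE}

Let $M$ be the set of marked vertices. Then $X\subseteq M$ and $\abs M=k^{\Oh(1)}$.

\section{Testing a solution on the marked vertices}\label{sec:test}

We now characterize solutions through connections between marked vertices. Let $S$ be admissible and let $A\subseteq X\setminus S$ be a chart. Let $ga$ and $g'a'$ be anti-complete edges of $J_A$ with all ends in $M\setminus S$. They are \emph{tied} in $J_A$ if one of the following holds.
\begin{enumerate}[(a)]
\item $J_A-S$ has a path from $a$ to $a'$ with no internal vertex in $N[g]\cup N[g']$.
\item $J_A-S$ has marked vertices $z,z',t,t'$, possibly with $z=z'$, such that
\begin{itemize}
\item $z$ and $z'$ are adjacent to both $g$ and $g'$, while $t\notin N[z]$ and $t'\notin N[z']$;
\item $t\prec g\prec g'\prec t'$ in the diagram of $J_A$ or in its half-turn;
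\item $J_A-S$ has a path from $a$ to $t$ with no internal vertex in $N[g]$, and a path from $a'$ to $t'$ with no internal vertex in $N[g']$.
\end{itemize}
\end{enumerate}
For an arc $(u,v)$ of $J_A$, let $o_A(u,v)$ be $1$ if $u\to v$ in its diagram, and $0$ otherwise. We define a system $\Sigma_J(S)$ over $\mathrm{GF}(2)$. It has a variable $o(u,v)$ for each arc of $J[M\setminus S]$, the equations $o(u,v)+o(v,u)=1$, and the equation
\begin{equation}\label{eq:tie}
o(g,a)+o(g',a')=o_A(g,a)+o_A(g',a')
\end{equation}
whenever $ga$ and $g'a'$ are tied in $J_A$. Neither the marking rules nor this system are affected by a half-turn or a diagonal reflection of a diagram.

\begin{PROP}\label{prop:test}
A set $S$ is a solution if and only if it is admissible and, for both $J=G$ and $J=\overline G$,
\begin{enumerate}
\item[(T1)] $J-S$ has no asteroidal triple consisting of marked vertices, and
\item[(T2)] $\Sigma_J(S)$ is solvable.
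\end{enumerate}
\end{PROP}

We prove the two directions separately.

\begin{LEM}\label{lem:necessary}
Every solution is admissible and satisfies (T1) and (T2).
\end{LEM}
\begin{proof}
Only (T2) needs an argument. We show that edges tied in $J_A$ are linked in $J_A-S$. This graph is an induced subgraph of both $J_A$ and $J-S$, so any diagram of $J-S$ then gives a solution of $\Sigma_J(S)$.

In case (a), a shortest path of the stated kind extends to an induced path that begins with $ga$ and ends with $a'g'$. All its edges are linked.

In case (b), shortest paths give induced paths $R=ga\cdots t$ and $R'=g'a'\cdots t'$. By Lemma~\ref{lem:diagram}(1), both of $g,a$ precede both of $g',a'$, the other vertices of $R$ precede $g$, and the other vertices of $R'$ follow $g'$. So $R$ and $R'$ are anti-complete, and they contain neither $z$ nor $z'$. As $z$ has neighbors on both paths, all edges from $z$ to $R\cup R'$ are linked to each other. Some edge of $R$ has exactly one end adjacent to $z$, so they are linked to the edges of $R$ as well. Likewise, all edges from $z'$ to $R\cup R'$ are linked to the edges of $R'$.

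If $z$ is not complete to $R'$, or $z'$ is not complete to $R$, then the same argument links $R$ to $R'$. Otherwise $z\ne z'$. If $z$ and $z'$ are non-adjacent, then $zg$ and $z'g$ are linked. If they are adjacent, then $zz'$ is linked to both $zt'$ and $z't$.
\end{proof}

\begin{LEM}\label{lem:sufficient}
If $S$ is admissible but is not a solution, then (T1) or (T2) fails for some $J$.
\end{LEM}
\begin{proof}
Take a non-permutation induced subgraph of $G-S$ with the fewest vertices. By admissibility, it has more than $40$ vertices in $X$. By Theorem~\ref{thm:gallai}, it gives an induced long obstruction $H$ in $J-S$ for some $J$. If $H$ is a hole, then three pairwise non-adjacent vertices of $V(H)\cap X$ violate (T1).

So let $H$ be a tipped or twisted canopy with spine $Q=p_0\cdots p_{r+1}$. Let $y_1,\dots,y_m$ be the vertices of $X$ on $p_1\cdots p_r$, in order. Then $m\ge36$. We write $v^+$ for the successor of $v$ on $Q$.

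\begin{CLAIM}\label{clm:succ}
We may assume that $y_j^+\in\ext(X)$ for $10\le j\le m-10$.
\end{CLAIM}
\begin{proofofclaim}
Suppose that $v:=y_j^+$ is in $P$. Let $W$ be $Q[y_{j-2},y_{j+4}]$ extended by two vertices at each end. It is an inner path with at most $11$ vertices in $X$. In the diagram of the chart $W\cap X$, we may assume by symmetry that $y_{j-2}\prec y_{j+4}$ and $y_j\to v$. Let $w$ be the rightmost vertex of $P\setminus S$ that is between $y_{j-2}$ and $y_{j+4}$ and satisfies $y_j\to w$. It exists because $v$ qualifies, and it is in $\ext(X)$ by Observation~\ref{obs:ext}. By Lemma~\ref{lem:diagram}(5), $w$ is adjacent to $v^+$.

Apply Lemma~\ref{lem:reroute} with $L=\{w\}$ and an induced path $W'$ inside $(W\setminus\{v\})\cup\{w\}$. The resulting obstruction cannot be smaller than $H$, so it is $H$ with $v$ replaced by $w$. This changes no $y_i$ and no other $y_i^+$. We can therefore treat the indices one after another.
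\end{proofofclaim}

Put $a:=y_{10}$, $g:=y_{10}^+$, $g':=y_{m-10}$, and $a':=y_{m-10}^+$. Let $R:=Q[p_0,g]$ and $R':=Q[g',p_{r+1}]$. Let $A$ consist of the vertices of $X$ in $R\cup R'\cup(V(H)\setminus Q)$. Then $\abs A\le27$, so $A$ is a chart. We work in the diagram of $J_A$.

By Lemma~\ref{lem:diagram}(1), we may assume that all vertices of $R$ precede all vertices of $R'$. The center $z_1$ is adjacent to $g$ and $g'$ but not to $p_0$. So $p_0$ is not between $g$ and $g'$, and hence $p_0\prec g$. Similarly $g'\prec p_{r+1}$. By Lemma~\ref{lem:diagram}(3), all vertices of $R\setminus\{a,g\}$ precede $g$, and all vertices of $R'\setminus\{a',g'\}$ follow $g'$. In particular, $y_1\prec g\prec g'\prec y_m$.

\begin{CLAIM}\label{clm:ends}
$J_A-S$ has marked vertices $z$ and $t$ such that $z$ is adjacent to $y_1$ and $y_m$, $t\notin N[z]$, $t\prec g$, and $t$ has a neighbor on $Q[p_0,y_1]$.
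\end{CLAIM}
\begin{proofofclaim}
After a diagonal reflection if necessary, $z_1\to y_1$ and $z_1\to y_m$. Let $z$ be the rightmost vertex of $J_A-S$ with $z\to y_1$ and $z\to y_m$. Then $z\in\ext(X)$. Both $z_1$ and $z$ lie above all of $R$. Since $p_0$ is not adjacent to $z_1$, it is to the left of $z_1$ and hence of $z$. On the other hand, $y_1$ is to the right of $z$. So $Q[p_0,y_1]$ has an edge $uu^+$ with $u$ to the left of $z$ and $u^+$ to the right of $z$. Necessarily $u\to u^+$.

Let $t$ be the highest vertex of $J_A-S$ that is to the left of $z$ and below $g$. It exists because $u$ qualifies, and $t\in\ext^2(X)$. We have $t\prec z$, $t\prec g$, and $t\to u^+$.
\end{proofofclaim}

Symmetrically, $J_A-S$ has marked vertices $z'$ and $t'$ such that $z'$ is adjacent to $y_1$ and $y_m$, $t'\notin N[z']$, $g'\prec t'$, and $t'$ has a neighbor on $Q[y_m,p_{r+1}]$. By Lemma~\ref{lem:diagram}(4), $z$ and $z'$ are adjacent to $g$, to $g'$, and to every vertex between $g$ and $g'$.

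\medskip\noindent\textbf{Case 1.} $H$ is a twisted canopy.

Choose indices $10=j_1<\dots<j_q=m-10$ with consecutive differences in $\{3,4,5\}$. Two consecutive edges among $y_{j_1}y_{j_1}^+,\dots,y_{j_q}y_{j_q}^+$ are anti-complete and have marked ends. The subpath of $Q$ that begins with one and ends with the other has at most seven vertices in $X$, so the two edges are tied by (a). The corresponding equations require $ga$ and $g'a'$ to be oriented in agreement with an alternating orientation of $Q$.

The vertices $z,z',t,t'$ show that $ga$ and $g'a'$ are also tied in $J_A$ by (b). The diagram of $J_A$ contains $z_1$ and $z_2$, and it alternates along $R$ and along $R'$. By Lemma~\ref{lem:long}, its orientation of $ga$ and $g'a'$ agrees with no alternating orientation of $Q$. Thus \eqref{eq:tie} contradicts the previous equations, and (T2) fails.

\medskip\noindent\textbf{Case 2.} $H$ has a tip $s$.

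If $s$ preceded all of $R$, then $s\prec p_0\prec y_m$, and $z_1$ would be adjacent to $p_0$ by Lemma~\ref{lem:diagram}(4). So $s$ follows all of $R$, and similarly it precedes all of $R'$. Thus $s$ lies in the $\ext(X)$-box $B$ of points between $g$ and $g'$.

If $s\in X$, put $s':=s$. Otherwise, apply Lemma~\ref{lem:tip} to $B\cap P$ and the path $p_1\cdots p_r$. By Marking Rule~\ref{rule:tip}, we obtain in either case a marked vertex $s'\in B\setminus S$ such that $N[s']$ misses $Q[y_3,y_{m-2}]$. The other vertices of $Q$ precede $g$ or follow $g'$, so $N[s']$ misses all of $Q$.

We have $t\prec s'\prec t'$. The vertices $t$ and $t'$ are joined through $Q$, avoiding $N[s']$. The vertices $s'$ and $t$ are joined through $z'$ and $R$, avoiding $N[t']$. The vertices $s'$ and $t'$ are joined through $z$ and $R'$, avoiding $N[t]$. Hence $\{t,s',t'\}$ violates (T1).
\end{proof}

This proves Proposition~\ref{prop:test}. Next we isolate what the test needs to know about unmarked vertices. For an admissible set $S$, a \emph{query} is a tuple $(J,a,b,g,g')$ with $a,b,g,g'\in M\setminus S$. It is \emph{open} if $J$ has a path from $a$ to $b$ whose internal vertices all lie in $P\setminus(S\cup N[g]\cup N[g'])$. We allow $g=g'$. Splitting the paths in (T1), (a), and (b) at their vertices in $X$ gives the following.

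\begin{OBS}\label{obs:query}
Conditions (T1) and (T2) can be checked in time $k^{\Oh(1)}$ from $S\cap M$, the list of open queries, and the diagrams of the charts restricted to $M$. If they hold, they continue to hold when $S\cap M$ stays the same and the set of open queries shrinks.
\end{OBS}

\section{Bounding the number of relevant cuts}\label{sec:cuts}

A solution may close a query by deleting unmarked vertices, and the same vertices may serve many queries in both $G$ and $\overline G$. We show that few vertices are needed for this purpose.

\begin{PROP}\label{prop:compress}
In polynomial time, one can compute a set $Z$ with $X\subseteq Z\subseteq V(G)$ and a string, both of size $k^{\Oh(1)}$, such that
\begin{enumerate}[(1)]
\item for every solution $S$, there is a solution $S'\subseteq Z$ with $S'\cap X=S\cap X$, and
\item from the string and a set $S\subseteq Z$, one can decide in time $k^{\Oh(1)}$ whether $S$ is a solution.
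\end{enumerate}
\end{PROP}

\subsection{Moving the queries into one diagram}

Put $M':=\ext^6(M)$. A \emph{corridor} is a tuple $(J,u,v,v',u')$ with $u,v,v',u'\in M'\cap P$ such that $u\prec v\prec v'\prec u'$ in the diagram of $J_\emptyset=J[P]$. It is \emph{open} for $S$ if $v$ and $v'$ lie in one component of $J[P]-(S\cup N[u]\cup N[u'])$, and \emph{closed} otherwise.

\begin{LEM}\label{lem:corridor}
For an admissible set $S$, the open queries can be computed in time $k^{\Oh(1)}$ from $S\cap M'$, the list of open corridors, and the diagrams of the charts restricted to $M'$. For fixed $S\cap M'$, closing more corridors opens no query.
\end{LEM}
\begin{proof}
Consider a query $(J,a,b,g,g')$. We may assume that $a$ and $b$ are distinct and non-adjacent. We work in the diagram of the chart $\{a,b,g,g'\}\cap X$ and assume $a\prec b$. Specifying whether a point precedes or follows each of $g$ and $g'$ defines at most four $M$-boxes. By Lemma~\ref{lem:diagram}(1), the query is open if and only if, for one such box $B$, some path from $a$ to $b$ has all internal vertices in $(B\cap P)\setminus S$.

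Say that a corridor $(J,u,v,v',u')$ \emph{fits} in $B$ if, in the present diagram, $u,u'\in B$ and $v$ is between $u$ and $u'$. Let $F$ be the subgraph of $J$ induced by $\{a,b\}\cup((B\cap P\cap M')\setminus S)$, with an additional edge $vv'$ for every open corridor that fits in $B$. It suffices to show that the required path exists if and only if $a$ and $b$ are connected in $F$.

If an open corridor fits in $B$, then by Lemma~\ref{lem:diagram}(1) its path stays between $u$ and $u'$, and hence in $B$. This proves one direction.

Conversely, let $a=v_0,\dots,v_h=b$ be a shortest path with internal vertices in $(B\cap P)\setminus S$. It is induced. For $0<i<h$, if $v_{i-1}\to v_i$, we can replace $v_i$ by the rightmost vertex $w\in(B\cap P)\setminus S$ with $v_{i-1}\to w$. By Lemma~\ref{lem:diagram}(5), the result is a walk of the same length, and thus again a shortest path. If $v_i\to v_{i-1}$, we use instead the highest such vertex with $w\to v_{i-1}$.

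If $h\le7$, do this for $i=1,\dots,h-1$ in turn. By Observation~\ref{obs:ext}, the resulting path lies in $M'$, and so in $F$. If $h\ge8$, do it for $i=1,2,3$, and symmetrically from the other end for $i=h-1,h-2,h-3$. These six vertices are now in $M'$. Since $v_1\cdots v_{h-1}$ is an induced path of $J[P]$, Lemma~\ref{lem:diagram}(3) shows that $(v_1,v_3,v_{h-3},v_{h-1})$ or its reverse forms a corridor. This corridor is open and fits in $B$. Hence $a$ and $b$ are connected in $F$.
\end{proof}

\subsection{Choosing the cuts}

For the rest of this section we use only the diagram of $G[P]$. For $J=\overline G$, the relation $\prec$ is read in its mirror image. A \emph{position} is a point of the plane that shares no coordinate with a vertex. There are $(\abs P+1)^2$ combinatorially different positions. For $R\subseteq P$ and a position $c$, let $\cut_J(R,c)$ be the set of vertices of $R$ that are incomparable with $c$ under $\prec$. These sets are the scanline separators of Bodlaender, Kloks, and Kratsch~\cite{BKK}.

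\begin{LEM}\label{lem:scan}
Let $(J,u,v,v',u')$ be a corridor with $v,v'\notin S$, and let $R$ be the set of vertices of $P$ between $u$ and $u'$. The corridor is closed for $S$ if and only if $\cut_J(R,c)\subseteq S$ for some position $c$ with $v\prec c\prec v'$.
\end{LEM}
\begin{proof}
By Lemma~\ref{lem:diagram}(1), the corridor is open exactly when $v$ and $v'$ are connected in $J[R\setminus S]$. No edge joins a vertex preceding $c$ to a vertex following $c$, which proves sufficiency. For necessity, the components of $J[R\setminus S]$ are linearly ordered by $\prec$. Choose $c$ between the component of $v$ and the next component.
\end{proof}

The horizontal and vertical lines through $M'\cap P$ divide the plane into $k^{\Oh(1)}$ open \emph{cells}. Let $C(c)$ be the set of vertices in the cell of a position $c$. The \emph{local cut} of a pair $(J,c)$ is
\[K(J,c):=\cut_J(C(c),c),\]
and it is \emph{small} if it has at most $k$ vertices. Let $Z_1$ consist of $M'\cap P$ and the $2k$ leftmost, rightmost, lowest, and highest vertices of every cell. Two pairs $(J,c)$ and $(J',c')$ are in the same \emph{class} if $J=J'$ and no horizontal or vertical line through $Z_1$ separates $c$ from $c'$.

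\begin{LEM}\label{lem:class}
In the setting of Lemma~\ref{lem:scan}, let $v\prec c\prec v'$ and $\abs{\cut_J(R,c)}\le k$. If $(J,c')$ is in the class of $(J,c)$, then $v\prec c'\prec v'$, and there is a set $D\subseteq Z_1$ such that
\[\cut_J(R,c)=D\cup K(J,c)\qquad\text{and}\qquad\cut_J(R,c')=D\cup K(J,c').\]
\end{LEM}
\begin{proof}
The set $R$ is a union of vertices of $M'$ and of vertex sets of cells, one of which is $C(c)=C(c')$. The vertices of $M'\cap P$ relate to $c$ and $c'$ in the same way. Any other cell lies in a different row or column from $c$. So its vertices incomparable with $c$ form an initial or final segment in one coordinate. If the cell is part of $R$, this segment has at most $k$ vertices. Since $k+1\le2k$, the segment and the next vertex of the cell, if any, belong to $Z_1$. Hence $c'$ determines the same segment.
\end{proof}

Thus one local cut can serve a whole class. To exchange local cuts without increasing the size of a solution, we must control their overlaps. Let $Z_2$ be the set of vertices of $P\setminus Z_1$ that belong to small local cuts from two different classes.

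\begin{LEM}\label{lem:overlap}
$\abs{Z_2}=k^{\Oh(1)}$.
\end{LEM}
\begin{proof}
Local cuts in different cells are disjoint, so fix a cell with vertex set $C$. The two \emph{sides} of $(J,c)$ consist of the vertices of $C$ that precede $c$ and of those that follow $c$. If $K(J,c)$ is small and one side has at most $k$ vertices, then $K(J,c)\subseteq Z_1$. Indeed, if this is the lower left side, then at most $2k$ vertices of $C$ are to the left of $c$, at most $2k$ are below $c$, and each vertex of $K(J,c)$ is of one of these two kinds. The other cases are symmetric.

First consider small local cuts $K(G,c)$ and $K(\overline G,c')$ in this cell. Suppose that both sides of $(G,c)$ have more than $k$ vertices. They are complete to each other in $\overline G$, so their union remains connected in $\overline G$ after deleting $K(\overline G,c')$. What remains lies on one side of $(\overline G,c')$, and the other side of $(\overline G,c')$ is contained in $K(G,c)$. In every case, then, one of the two cuts lies in $Z_1$, and they contribute nothing to $Z_2$.

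Now fix $J$ and a line $\ell$ through $Z_1$, vertical by symmetry. We work in the diagram of $J[P]$. For a position $c$ in the cell, let $i(c)$ and $j(c)$ count the vertices of $C$ to the left of $c$ and below $c$, respectively. If $K(J,c)$ is small, then $\abs{i(c)-j(c)}\le k$. Among the positions in the cell that are to the left of $\ell$ and have a small local cut, choose $c_0$ with $i(c_0)$ maximum; if there is none, there is nothing to count. Let $c$ and $c'$ be positions in the cell with small local cuts, to the left and to the right of $\ell$, respectively. Then
\[i(c)\le i(c_0)\le i(c'),\qquad j(c)\le j(c_0)+2k,\qquad j(c')\ge j(c_0)-2k.\]
Let $p\in(K(J,c)\cap K(J,c'))\setminus K(J,c_0)$ be the $\rho$-th lowest vertex of $C$. If $p\prec c_0$, then $p$ is to the left of $c'$ and hence above it, so $j(c_0)-2k<\rho\le j(c_0)$. If $c_0\prec p$, then $p$ is to the right of $c$ and hence below it, so $j(c_0)<\rho\le j(c_0)+2k$. Counting $K(J,c_0)$ as well, at most $5k$ vertices lie in small local cuts on both sides of $\ell$. Summing over all cells, lines, and both choices of $J$ proves the lemma.
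\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:compress}]
Divide each class into \emph{subclasses} by the horizontal and vertical lines through $Z_2$. There are $k^{\Oh(1)}$ subclasses. All local cuts of one subclass have the same intersection with $Z_1\cup Z_2$. In each subclass that has a small local cut, choose a smallest one as its \emph{representative}. Let $Z$ be the union of $X$, $Z_1$, $Z_2$, and all representatives. It can be computed by going through all positions, and $\abs Z=k^{\Oh(1)}$.

To prove (1), let $S$ be a solution. For each class that has a local cut contained in $S$, choose one such cut. Call the chosen cuts $K_1,\dots,K_q$, and let $K_i^*$ be the representative of the subclass from which $K_i$ was taken. Put
\[S':=\bigl(S\cap(X\cup Z_1\cup Z_2)\bigr)\cup K_1^*\cup\dots\cup K_q^*.\]
The sets $K_i\setminus(Z_1\cup Z_2)$ are pairwise disjoint by the definition of $Z_2$. Also $\abs{K_i^*}\le\abs{K_i}$, and these two sets agree on $Z_1\cup Z_2$. Therefore $\abs{S'}\le\abs S$, and $S'$ agrees with $S$ on $X\cup Z_1\cup Z_2\supseteq M'$. In particular, $S'$ is admissible.

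Consider a corridor $(J,u,v,v',u')$ closed for $S$. If $v$ or $v'$ is in $S$, then it is in $S'$ too. Otherwise Lemma~\ref{lem:scan} gives a position $c$ with $\cut_J(R,c)\subseteq S$. Then $K(J,c)\subseteq S$, so some $K_i^*$ equals $K(J,c')$ for a pair $(J,c')$ in the class of $(J,c)$. By Lemma~\ref{lem:class}, $\cut_J(R,c')\subseteq S'$. In both cases the corridor is closed for $S'$. By Lemma~\ref{lem:corridor}, Observation~\ref{obs:query}, and Proposition~\ref{prop:test}, $S'$ is a solution.

For (2), the string records $k$, the sets $X\subseteq M\subseteq M'\subseteq Z$ with their vertices renumbered, the list of charts, and their diagrams restricted to $M'$. For each corridor it also lists those sets $\cut_J(R,c)$, with $v\prec c\prec v'$, that are contained in $Z$. Such a set is determined by the location of $c$ relative to the vertices of $Z\cap P$, so the list has at most $(\abs Z+1)^2$ members. Given $S\subseteq Z$, we check admissibility from the list of charts, find the open corridors by Lemma~\ref{lem:scan}, find the open queries by Lemma~\ref{lem:corridor}, and evaluate (T1) and (T2).
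\end{proof}

\section{Polynomial kernel for \pvd}\label{sec:total}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Theorem~\ref{thm:good}. If it rejects, output a fixed \NO-instance. Otherwise compute $Z$ and the string of Proposition~\ref{prop:compress}. The instance $(G,k)$ has a solution if and only if the algorithm in part (2) of that proposition accepts some $S\subseteq Z$. This is an instance of size $k^{\Oh(1)}$ of a problem in NP. Since \pvd\ is NP-hard~\cite{LY}, a polynomial-time reduction turns it into an equivalent instance $(G',k')$ of \pvd\ of size $k^{\Oh(1)}$, where we may assume $k'\le\abs{V(G')}$. Every step is deterministic.
\end{proof}

Trying all subsets of $Z$ with at most $k$ vertices solves the problem in time $2^{\Oh(k\log k)}+n^{\Oh(1)}$. Moreover, Proposition~\ref{prop:compress} preserves the part of a solution that lies in $X$. We can therefore add hitting set constraints, as is done in~\cite{FSV,Tsur}.

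\begin{COR}\label{cor:sub}
Let $\mathcal H$ be a finite set of graphs. Vertex deletion to the class of permutation graphs with no induced subgraph in $\mathcal H$ has a polynomial kernel.
\end{COR}
\begin{proof}
If the class is finite, the problem is solvable in polynomial time. Otherwise it is NP-hard~\cite{LY}. The vertex sets of the induced copies of members of $\mathcal H$ in $G$ have bounded size. So one can compute a subfamily of $k^{\Oh(1)}$ of these sets that has the same hitting sets of size at most $k$~\cite{FK}. Add its vertices to the good modulator, apply Proposition~\ref{prop:compress}, and require in addition that $S$ hits the subfamily. Then conclude as above.
\end{proof}

For $\mathcal H=\{K_3\}$, the class consists of the bipartite permutation graphs, which is the case treated in~\cite{DKMSSV}.

\section{Concluding remarks}\label{sec:conclusion}

The degree of our polynomial is very large, and we have not tried to optimize it. Most of it comes from the repeated enlargement in Theorem~\ref{thm:good} and from the polynomials in Lemma~\ref{lem:tip}. A kernel of moderate degree would probably require charts with far fewer modulator vertices. It would also be interesting to avoid the final NP-hardness reduction, and to obtain a kernel by reduction rules that never increase $k$.

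The approximation algorithm and the test of Section~\ref{sec:test} rely on the fact that every large obstruction is, up to complementation, a path with a few extra vertices. Section~\ref{sec:cuts} relies on the fact that a separator is described by one point of the plane. Graphs without asteroidal triples have obstructions of the same form, but their separators have no such description. Does vertex deletion to this class have a polynomial kernel? The same question can be asked for comparability graphs and for circle graphs. The latter contain both the permutation graphs and the distance-hereditary graphs.

\begin{thebibliography}{99}
\bibitem{ALMSZ} A.~Agrawal, D.~Lokshtanov, P.~Misra, S.~Saurabh, and M.~Zehavi. Polynomial kernel for interval vertex deletion. \emph{ACM Trans. Algorithms} 19(2), 2023.
\bibitem{BMN} R.~van Bevern, H.~Moser, and R.~Niedermeier. Approximation and tidying---a problem kernel for $s$-plex cluster vertex deletion. \emph{Algorithmica} 62, 2012.
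\bibitem{BKK} H.~L. Bodlaender, T.~Kloks, and D.~Kratsch. Treewidth and pathwidth of permutation graphs. \emph{SIAM J. Discrete Math.} 8(4), 1995.
\bibitem{BDKNO} \L.~Bo\.zyk, J.~Derbisz, T.~Krawczyk, J.~Novotn\'a, and K.~Okrasa. Vertex deletion into bipartite permutation graphs. \emph{Algorithmica} 84, 2022.
\bibitem{DKMSSV} J.~Derbisz, L.~Kanesh, J.~Madathil, A.~Sahu, S.~Saurabh, and S.~Verma. A polynomial kernel for bipartite permutation vertex deletion. \emph{Algorithmica} 84, 2022.
\bibitem{DM} B.~Dushnik and E.~W. Miller. Partially ordered sets. \emph{Amer. J. Math.} 63, 1941.
\bibitem{FK} S.~Fafianie and S.~Kratsch. A shortcut to (sun)flowers: kernels in logarithmic space or linear time. In \emph{Proc. MFCS}, 2015.
\bibitem{FSV} F.~V. Fomin, S.~Saurabh, and Y.~Villanger. A polynomial kernel for proper interval vertex deletion. \emph{SIAM J. Discrete Math.} 27(4), 2013.
\bibitem{Gallai} T.~Gallai. Transitiv orientierbare Graphen. \emph{Acta Math. Acad. Sci. Hungar.} 18, 1967. English translation by F.~Maffray and M.~Preissmann in \emph{Perfect Graphs}, Wiley, 2001.
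\bibitem{Golumbic} M.~C. Golumbic. \emph{Algorithmic Graph Theory and Perfect Graphs}. Academic Press, 1980.
\bibitem{Gupta} A.~Gupta. Improved results for directed multicut. In \emph{Proc. SODA}, 2003.
\bibitem{HHJKV} P.~Heggernes, P.~van 't Hof, B.~M.~P. Jansen, S.~Kratsch, and Y.~Villanger. Parameterized complexity of vertex deletion into perfect graph classes. \emph{Theoret. Comput. Sci.} 511, 2013.
\bibitem{JPi} B.~M.~P. Jansen and A.~Pieterse. Optimal sparsification for some binary CSPs using low-degree polynomials. \emph{ACM Trans. Comput. Theory} 11(4), 2019.
\bibitem{JP} B.~M.~P. Jansen and M.~Pilipczuk. Approximation and kernelization for chordal vertex deletion. \emph{SIAM J. Discrete Math.} 32(3), 2018.
\bibitem{KK} E.~J. Kim and O.~Kwon. A polynomial kernel for distance-hereditary vertex deletion. \emph{Algorithmica} 83(7), 2021. arXiv:1610.07229.
\bibitem{LY} J.~M. Lewis and M.~Yannakakis. The node-deletion problem for hereditary properties is NP-complete. \emph{J. Comput. System Sci.} 20(2), 1980.
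\bibitem{Tsur} D.~Tsur. Transferring polynomial kernels between vertex deletion problems. arXiv:2612.21168, 2026.
\end{thebibliography}

\end{document}
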